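# Convergence and divergence of the classical Dirichlet–Neumann and Neumann–Neumann methods for parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the unmodified Dirichlet–Neumann and Neumann–Neumann methods converge linearly for parabolic equations on general Lipschitz decompositions, uniformly in the length of the time interval. The coefficients are symmetric and independent of time, but merely measurable in space. The proof transfers elliptic estimates to the parabolic problem at the sharp cost of a factor two. It also yields polylogarithmic bounds for many subdomains with cross points, and a necessary and sufficient condition for superlinear convergence. On finite intervals, the Dirichlet–Neumann result extends to coefficients that are piecewise continuous in time and to Lipschitz nonlinearities of lower order. These hypotheses cannot simply be dropped. We construct a scalar, time-dependent diffusion coefficient for which both methods diverge for every positive relaxation parameter, and a quasilinear gradient flow for which the Dirichlet–Neumann method is unstable. After implicit Euler discretization, however, that method converges globally for uniformly convex gradient flows.

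**Keywords:** nonoverlapping domain decompositions; waveform relaxation; parabolic equations; Steklov–Poincaré operators; linear and superlinear convergence.

## 1 Introduction

Nonoverlapping domain decomposition methods split a boundary value problem into subproblems that exchange only interface data. The Dirichlet–Neumann (DN) and Neumann–Neumann (NN) iterations are the basic examples. For symmetric linear elliptic equations, their convergence on general Lipschitz decompositions is well understood [17, 18].

For a parabolic equation, the same iterations can be run on entire space-time cylinders [12, 14]. These waveform relaxation methods allow separate solvers and time steps in the subdomains. They are used, for instance, in conjugate heat transfer [4].

To our knowledge, their convergence has been proved only in geometries where the error can be computed explicitly. Gander, Kwok and Mandal [12, 13] formulate the methods for a diffusion coefficient depending on space and time, and prove superlinear convergence for the heat equation on intervals and strips. Heterogeneous materials in one dimension are treated in [4], with a fully discrete analysis in [5]. Space-time balancing methods for many subdomains are proposed and tested in [2].

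Engström and Hansen [9] developed a Steklov–Poincaré theory for quasilinear parabolic equations on Lipschitz domains. They observe that the elliptic convergence proof needs a symmetry which the time derivative destroys. They therefore prove linear convergence for modified methods, built from the Hilbert transform and an auxiliary symmetric problem, and leave the classical methods open. Even for nonlinear elliptic equations, the closest general DN result that we know of is local convergence in the semilinear case [8].

The goal of this paper is to determine when the classical methods converge. We obtain the following results.

- Both methods converge linearly for symmetric, time-independent coefficients, without regularity assumptions and uniformly in the time interval (Theorem 2). The DN parameter range is explicit and sharp (Example 1). Theorem 3 covers time-dependent and nonlinear equations.
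- Superlinear convergence of the DN method is equivalent to a condition on stationary problems (Theorem 4). For the heat equation, it holds on closed $C^1$ interfaces and fails at corners.
- Both methods can diverge for every relaxation parameter if the coefficient is only measurable in time. Moreover, the convergence estimate of [9] is false for the classical DN method, even for a gradient flow with a smooth solution (Theorem 5).
- With many subdomains and a coarse space, the NN convergence factor is $1-c(1+\log(H/h))^{-2}$, independently of the number of subdomains, the time step and the time interval (Theorem 6). The time-discrete DN method converges globally for quasilinear gradient flows (Theorem 7).

We consider the equation
$$
\rho\,\partial_tu-\nabla\cdot\alpha(x,t,u,\nabla u)+\beta(x,t,u,\nabla u)=f\quad\text{in }\Omega\times(0,\infty),\tag{1.1}
$$
with zero initial and boundary values. The domain $\Omega\subset\mathbb R^d$, $d\ge1$, is split into disjoint subdomains with $\overline\Omega=\overline\Omega_1\cup\overline\Omega_2$ and interface $\Gamma=(\partial\Omega_1\cap\partial\Omega_2)\setminus\partial\Omega$.

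Given $\eta^n$ on $\Gamma\times(0,\infty)$, the DN method solves (1.1) in $\Omega_1$ with $u_1=\eta^n$ on $\Gamma$. It then solves (1.1) in $\Omega_2$, prescribing the flux of $u_1$ across $\Gamma$, and sets $\eta^{n+1}=(1-s)\eta^n+su_2|_\Gamma$. Here $s>0$ is the relaxation parameter. The NN method solves Dirichlet problems in both subdomains, and corrects $\eta^n$ by Neumann problems driven by the flux jump.

As is usual for waveform relaxation [16], we transform in time. The Steklov–Poincaré operators then depend on a complex frequency. Our main observation is that an inequality between two such operators at all *real* frequencies confines the quotient of their quadratic forms to a disc at all frequencies in the right half-plane.

Sections 2–4 contain the assumptions and weak formulations, and Section 5 proves the transfer principle. Linear convergence, superlinear convergence and divergence are treated in Sections 6, 7 and 8. Section 9 concerns discretizations. The letters $c,C$ stand for positive constants whose values may change.

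## 2 Problem setting

Let $V_i=\{v\in H^1(\Omega_i):v=0\text{ on }\partial\Omega_i\setminus\Gamma\}$, and let $T_i$ denote the trace on $\Gamma$.

**Assumption 1.** The domains $\Omega,\Omega_1,\Omega_2$ are bounded and Lipschitz, and $T_1V_1=T_2V_2=:\Lambda$.

**Assumption 2.** The function $\rho\in L^\infty(\Omega)$ satisfies $\rho\ge c$, and $f\in L^2(\Omega\times\mathbb R)$ vanishes for $t<0$. The functions $\alpha(x,t,y,p)$ and $\beta(x,t,y,p)$ are measurable in $(x,t)\in\Omega\times\mathbb R$, uniformly Lipschitz in $(y,p)$, and zero at $(y,p)=0$. For almost every $t$ and all $u,v\in V_i$,
$$
\int_{\Omega_i}\bigl(\alpha(u,\nabla u)-\alpha(v,\nabla v)\bigr)\cdot\nabla(u-v)+\bigl(\beta(u,\nabla u)-\beta(v,\nabla v)\bigr)(u-v)\,dx\ge c\|u-v\|_{H^1(\Omega_i)}^2 .
$$

These two assumptions are in force throughout.

**Remark 1.** If $\alpha$ is uniformly monotone in $p$, the last inequality holds after the substitution $u=e^{\gamma t}v$ with $\gamma$ large. The iterates transform by the same factor. On finite time intervals there is thus no restriction on the size or sign of the lower-order terms, and a subdomain need not touch $\partial\Omega$.

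We use the next two assumptions only where stated.

**Assumption 3.** We have $\alpha=A(x)p$ and $\beta=\kappa(x)y$, where $A$ is symmetric and uniformly positive definite and $\kappa\ge0$.

**Assumption 4.** There is a bounded, symmetric and uniformly positive definite $A(x,t)$ such that $\alpha-Ap$ has Lipschitz constant $\varepsilon_0$ in $p$. The map $t\mapsto A(\cdot,t)\in L^\infty(\Omega)^{d\times d}$ is piecewise uniformly continuous on $[0,T]$.

For example, $\alpha=A(x,t)p+g(x,t,y)$ satisfies Assumption 4 with $\varepsilon_0=0$, for any Lipschitz $g$ and $\beta$.

## 3 Preliminaries

We need a parameter-dependent extension estimate of a familiar type; compare [3]. Let $G$ be a Lipschitz domain of diameter $H$. Let $X$ be either $H^1(G)$, in which case $h=0$, or the piecewise linear finite element space on a quasi-uniform mesh of size $h$. For $\sigma\ge0$ put
$$
e_\sigma(\eta)=\min\{\|\nabla v\|_G^2+\sigma\|v\|_G^2:\ v\in X,\ v|_{\partial G}=\eta\},
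$$
where a set as subscript indicates the $L^2$-norm.

**Lemma 1.** *Let $\ell=\min\{H,\max\{h,\sigma^{-1/2}\}\}$. Then $e_\sigma(\eta)$ is equivalent to $e_0(\eta)+\sigma\ell\|\eta\|_{\partial G}^2$. The constants depend only on the shape of $G$ and the quasi-uniformity of the mesh.*

*Proof.* Let $G_\ell=\{x\in G:\operatorname{dist}(x,\partial G)<\ell\}$. We use the standard inequalities
$$
\ell\|v\|_{\partial G}^2\le C\bigl(\|v\|_G^2+\ell^2\|\nabla v\|_G^2\bigr),\qquad
\|v\|_{G_{2\ell}}^2\le C\bigl(\ell\|v\|_{\partial G}^2+\ell^2\|\nabla v\|_G^2\bigr).
$$
Suppose that $\sigma h^2\le1$, so that $\sigma\ell^2\le1$. The first inequality gives the lower bound for $e_\sigma$. For the upper bound, let $v$ be the minimizer for $e_0$. If $\ell=H$, apply the second inequality to $v$. Otherwise $\ell=\sigma^{-1/2}\ge h$, and we use the extension $(1-\operatorname{dist}(\cdot,\partial G)/\ell)_+v$ or its nodal interpolant. Its energy is at most $C(\|\nabla v\|_G^2+\sigma\|v\|_{G_{2\ell}}^2)$, and the second inequality applies again.

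If $\sigma h^2>1$, then $\ell=h$. The lower bound follows from $h\|v\|_{\partial G}^2\le C\|v\|_G^2$. The upper bound follows by extending $\eta$ by zero at the interior nodes. ∎

As in [9], we work in the spaces
$$
W_i=H^{1/2}(\mathbb R,L^2(\Omega_i))\cap L^2(\mathbb R,V_i),\qquad Z=H^{1/4}(\mathbb R,L^2(\Gamma))\cap L^2(\mathbb R,\Lambda).
$$
Lemma 1 gives, uniformly for $\sigma\ge0$,
$$
\min_{v\in V_i,\ T_iv=\eta}\bigl(\|v\|_{H^1(\Omega_i)}^2+\sigma\|v\|_{\Omega_i}^2\bigr)\simeq\|\eta\|_\Lambda^2+\sigma^{1/2}\|\eta\|_\Gamma^2.\tag{3.1}
$$
By Plancherel's theorem, $T_i:W_i\to Z$ is therefore bounded and has a bounded linear right inverse $R_i$. Let $W_i^0$ be the kernel of $T_i$. The space $W=H^{1/2}(\mathbb R,L^2(\Omega))\cap L^2(\mathbb R,H_0^1(\Omega))$ consists of the pairs in $W_1\times W_2$ with equal traces [9, Lemma 9].

Let $Z_t$ be the subspace of $Z$ whose elements vanish before time $t$, and set
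$$
|\eta|_t=\min\{\|\nu\|_Z:\eta-\nu\in Z_t\},\qquad|\eta|_\infty=\|\eta\|_Z .
$$
These seminorms increase with $t$, and we use the same notation in $W_i$. For $\eta\in Z_0$, the number $|\eta|_T$ is the natural norm on the time interval $(0,T)$.

A map is *causal* if, for every $t$, arguments that agree before $t$ have images that agree before $t$. By the definition of the seminorms, a causal map with Lipschitz constant $L$ has the same Lipschitz constant in each $|\cdot|_t$. For a causal linear operator $G$, let $\|G\|_T$ be its norm on $(Z_0,|\cdot|_T)$. The same argument shows that $\|G\|_t\le\|G\|_T$ for $0<t\le T$.

## 4 Weak space-time formulations

On $W_i\times W_i$ define
$$
a_i(u,v)=\int_{\mathbb R}\int_{\Omega_i}\rho\,\partial_tu\,v+\alpha(x,t,u,\nabla u)\cdot\nabla v+\beta(x,t,u,\nabla u)v\,dx\,dt,
$$
where the first term is extended by continuity. For $\eta\in Z$ and $r\in W^*$, consider the problem of finding $(u_1,u_2)\in W_1\times W_2$ with
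$$
T_1u_1=\eta,\qquad a_1(u_1,v)+a_2(u_2,v)=\langle r,v\rangle\quad\text{for all }v\in W.\tag{4.1}
$$
The test functions $(v_1,0)$ with $v_1\in W_1^0$ give the Dirichlet problem for $u_1$. The test functions $(R_1T_2v_2,v_2)$ then give the Neumann problem for $u_2$.

**Lemma 2.** *Problem (4.1) has a unique solution. It depends Lipschitz continuously on $(\eta,r)$, with a constant determined by the geometry and the bounds in Assumption 2.*

*Suppose that two such problems have the same $\alpha,\beta,\eta$ before $t_0$, and that their functionals $r$ agree on test functions supported in $t<t_0$. Then their solutions agree before $t_0$.*

*Proof.* Let $\mathcal H$ be the temporal Hilbert transform. For small $\varepsilon>0$, the form $a_i(u,v-\varepsilon\mathcal Hv)$ is Lipschitz continuous and uniformly monotone on $W_i$; see [10] and [9, Lemma 8]. Neither the weight $\rho(x)$ nor the time dependence of $\alpha,\beta$ affects that calculation. The operator $I-\varepsilon\mathcal H$ is an isomorphism of both $W_i$ and $W_i^0$. A Lipschitz continuous, uniformly monotone map from a Hilbert space to its dual has a Lipschitz inverse [20, Theorem 25.B]. Apply this first to $u_1-R_1\eta$ and then to $u_2$.

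For the last claim, let $w_i$ be the differences of the solutions. Let $\psi(t)$ be smooth and nonincreasing, equal to one near $-\infty$, and supported in $t<t_0$. Test with $(\psi w_1,0)$. The temporal term equals $-\frac12\iint\psi'\rho w_1^2\ge0$, so Assumption 2 gives $\psi w_1=0$. Testing with $(\psi R_1T_2w_2,\psi w_2)$ then gives $\psi w_2=0$. ∎

Let $u\in W$ be the weak solution of (1.1), which exists by the same argument, and let $\eta^*\in Z_0$ be its trace. Initial guesses are taken in $Z_0$.

**DN method.** Set $\eta^{n+1}=K\eta^n$, where $K\eta=(1-s)\eta+sT_2u_2$ and $(u_1,u_2)$ solves (4.1) with $r=f$.

The map $K$ is causal and Lipschitz continuous, and $K\eta^*=\eta^*$.

For a linear equation, define the Steklov–Poincaré isomorphisms $S_i:Z\to Z^*$ by $\langle S_i\eta,T_iv\rangle=a_i(u_i,v)$, where $T_iu_i=\eta$ and $a_i(u_i,\cdot)=0$ on $W_i^0$. Then $(S_1+S_2)\eta^*=\chi$ for a functional $\chi$ determined by $f$.

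**NN method.** For a linear equation, set $\eta^{n+1}=\eta^n+\frac s4(S_1^{-1}+S_2^{-1})\bigl(\chi-(S_1+S_2)\eta^n\bigr)$.

Put $B=S_2^{-1}S_1$. The solution of (4.1) with $r=0$ has $T_2u_2=-B\eta$. Hence $B$ is causal, and by exchanging the subdomains so is $B^{-1}$. The errors satisfy $\eta^n-\eta^*=E^n(\eta^0-\eta^*)$, where $E$ is
$$
E_{DN}=I-s(I+B)\qquad\text{or}\qquad E_{NN}=I-\tfrac s4(2I+B+B^{-1}).\tag{4.2}
$$

## 5 Frequency-dependent Steklov–Poincaré operators

In this section $X$ and $\Lambda$ are complex Hilbert spaces. Let $\tau:X\to\Lambda$ be a bounded linear surjection. Let $\hat a,\hat m$ be bounded Hermitian forms on $X$, with $\hat a$ coercive and $\hat m\ge0$.

For $z=re^{\mathrm i\varphi}$ with $r\ge0$ and $|\varphi|<\pi$, put $k=\cos(\varphi/2)$ and $\|v\|_r^2=(\hat a+r\hat m)(v,v)$. Then
$$
\operatorname{Re}\bigl(e^{-\mathrm i\varphi/2}(\hat a+z\hat m)(v,v)\bigr)=k\|v\|_r^2,\qquad|(\hat a+z\hat m)(u,v)|\le\|u\|_r\|v\|_r .
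$$
Thus each $\eta\in\Lambda$ has a unique *$z$-extension* $u\in X$, defined by $\tau u=\eta$ and $(\hat a+z\hat m)(u,\cdot)=0$ on $\ker\tau$. We call the operators given by
$$
\langle S(z)\eta,\tau v\rangle=(\hat a+z\hat m)(u,v),\qquad v\in X,\tag{5.1}
$$
a *Steklov–Poincaré family*. They are holomorphic in $z\notin(-\infty,0]$, and $S(z)^{-1}=\tau(\hat a+z\hat m)^{-1}\tau^*$.

For real $r\ge0$ we have
$$
\|\eta\|_{S(r)}^2:=\langle S(r)\eta,\eta\rangle=\min_{\tau v=\eta}\|v\|_r^2 .
$$
Inserting $u$ and such minimizers in (5.1) gives
$$
\begin{gathered}
\|\eta\|_{S(r)}\le\|u\|_r\le k^{-1}\|\eta\|_{S(r)},\\
|\langle S(z)\eta,\eta\rangle|\ge k\|\eta\|_{S(r)}^2,\qquad
|\langle S(z)\eta,\nu\rangle|\le k^{-1}\|\eta\|_{S(r)}\|\nu\|_{S(r)}.
\end{gathered}\tag{5.2}
$$

**Lemma 3.** *Let $S,P$ be two Steklov–Poincaré families on $\Lambda$ with $S(\sigma)\le bP(\sigma)$ for all $\sigma\ge0$. If $\operatorname{Re}z\ge0$ and $\eta\neq0$, then*
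$$
\mu=\frac{\langle S(z)\eta,\eta\rangle}{\langle P(z)\eta,\eta\rangle}\qquad\text{satisfies}\qquad|\mu|^2\le2b\operatorname{Re}\mu .
$$

*Proof.* Let $u,w$ be the $z$-extensions of $\eta$ for $S,P$. Put $x_1=\hat a(u,u)$ and $y_1=r\hat m(u,u)$. Define $x_2,y_2$ in the same way from $w$ and the forms of $P$. Then $\mu=Q_1/Q_2$, where $Q_j=x_j+e^{\mathrm i\varphi}y_j$.

For $\lambda>0$, let $v$ be the extension of $\eta$ for $S$ at the real frequency $\lambda r$. By (5.1), $Q_1=(\hat a+z\hat m)(u,v)$. The Cauchy–Schwarz inequality, the hypothesis and the minimum property of $P(\lambda r)$ give
$$
|Q_1|^2\le(x_1+y_1/\lambda)\,\|\eta\|_{S(\lambda r)}^2\le b\,(x_1+y_1/\lambda)(x_2+\lambda y_2).
$$
Take the infimum over $\lambda$. Since $\cos\varphi\ge0$,
$$
|Q_1|^2\le b\bigl(\sqrt{x_1x_2}+\sqrt{y_1y_2}\bigr)^2\le2b(x_1x_2+y_1y_2)\le2b\operatorname{Re}(Q_1\overline{Q_2}).
$$
Dividing by $|Q_2|^2$ proves the lemma. ∎

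Quotients of quadratic forms are a classical tool for locating spectra [19]. Here they also control powers, with an absolute constant.

**Theorem 1.** *Let $S,P$ be as in Lemma 3 and let $\operatorname{Re}z\ge0$. In the operator norm induced by $\|\cdot\|_{P(|z|)}$, the bound*
$$
\|\hat E(z)^n\|\le6(n+1)q^n
$$
*holds in each of the following cases.*

1. *$\hat E=I-s(I+P^{-1}S)$, $\ 0<s<2/(1+2b)$, and $q=\max\{|1-s|,|1-s(1+2b)|\}<1$.*
2. *$\hat E=I-sP^{-1}S$, $\ 0<s<1/b$, and $q=(1-s(1-sb))^{1/2}<1$, provided that also $P(\sigma)\le S(\sigma)$ for all $\sigma\ge0$.*

*Proof.* Let $\Sigma$ be the closure of the set of quotients $\mu$ in Lemma 3. For $\lambda\notin\Sigma$, (5.2) gives
$$
|\langle(S(z)-\lambda P(z))\eta,\eta\rangle|\ge k\operatorname{dist}(\lambda,\Sigma)\|\eta\|_{P(|z|)}^2 .
$$
Thus $S(z)-\lambda P(z)$ and its adjoint are bounded below, so the operator is invertible. As $k^{-2}\le2$,
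$$
\|(P^{-1}S-\lambda)^{-1}\|=\|(S-\lambda P)^{-1}P\|\le2/\operatorname{dist}(\lambda,\Sigma).
$$

The set $\Sigma$ lies in the disc $|\mu-b|\le b$. In the first case, this gives $|1-s(1+\mu)|\le q$ on $\Sigma$. In the second case, Lemma 3 with $S$ and $P$ exchanged gives $\operatorname{Re}\mu\ge\frac12$. Hence
$$
|1-s\mu|^2\le1-2s(1-sb)\operatorname{Re}\mu\le q^2 .
$$
In both cases $\|(\zeta-\hat E(z))^{-1}\|\le2/(|\zeta|-q)$ for $|\zeta|>q$. Cauchy's formula on $|\zeta|=q(1+1/n)$ yields $\|\hat E(z)^n\|\le2e(n+1)q^n$. ∎

## 6 Linear convergence of the classical methods

Under Assumption 3, let $\hat S_i$ be the family generated by $V_i$, $T_i$ and
$$
\hat a(u,v)=\int_{\Omega_i}A\nabla u\cdot\nabla\bar v+\kappa u\bar v\,dx,\qquad\hat m(u,v)=\int_{\Omega_i}\rho u\bar v\,dx.
$$
Let $b_1,b_2$ be the least constants such that $\hat S_1(\sigma)\le b_1\hat S_2(\sigma)$ and $\hat S_2(\sigma)\le b_2\hat S_1(\sigma)$ for all $\sigma\ge0$. They are finite by (3.1), and they involve only symmetric elliptic problems.

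**Theorem 2.** *Let Assumptions 1–3 hold. Suppose that*
$$
0<s<\frac2{1+2b_1}\ \text{ for the DN method},\qquad0<s<\frac2{1+\max\{b_1,b_2\}}\ \text{ for the NN method}.
$$
*Then, for every initial guess and every $T\in(0,\infty]$,*
$$
|\eta^n-\eta^*|_T\le C(n+1)q^n|\eta^0-\eta^*|_T .
$$
*Here $q<1$ is given by Theorem 1: case 1 with $b=b_1$ for DN, and case 2 with $b=(1+\max\{b_1,b_2\})/2$ for NN. The constant $C$ is independent of $T$ and $s$. The subdomain solutions converge in $W_i$ at the same rate.*

*Proof.* The temporal Fourier transform $\mathcal F$ turns $S_i$ into multiplication by $\hat S_i(\mathrm i\xi)$. For the DN method, take $(S,P)=(\hat S_1,\hat S_2)$.

For the NN method, let $S=\hat S_1+\hat S_2$, which is the family generated by $H_0^1(\Omega)$. Let $P$ be generated by $V_1\times V_2$, the sums of the subdomain forms, and $\tau w=(T_1w_1+T_2w_2)/2$. Then $P^{-1}=(\hat S_1^{-1}+\hat S_2^{-1})/4$. The minimum property gives $P(\sigma)\le S(\sigma)$. Moreover,
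$$
\|\tau w\|_{S(\sigma)}^2\le\frac12\sum_i\|T_iw_i\|_{S(\sigma)}^2\le b\sum_i\|T_iw_i\|_{\hat S_i(\sigma)}^2\le b\|w\|_\sigma^2,
$$
so $S(\sigma)\le bP(\sigma)$.

In both cases $E$ is the multiplier $\hat E(\mathrm i\xi)$ of Theorem 1. By (3.1), the integral $\int\|\mathcal F\eta(\xi)\|_{P(|\xi|)}^2\,d\xi$ is equivalent to $\|\eta\|_Z^2$. This proves the estimate for $T=\infty$. Causality gives it for finite $T$, and Lemma 2 gives the last statement. ∎

For instance, the DN method with $s=1/(1+b_1)$ has $q=b_1/(1+b_1)$. The stationary DN iterations converge for all $\sigma$ whenever $s<2/(1+b_1)$. The additional factor two in the parabolic case cannot be reduced.

**Example 1.** Let $\Omega_1=(-3,0)$, $\Omega_2=(0,2)$, $\kappa=0$ and $b>0$. On the five unit intervals, from left to right, let $(A,\rho)$ equal
$$
(\varepsilon,\varepsilon),\quad(1/\varepsilon,4b),\quad(4b,\varepsilon),\quad(1/\varepsilon,1),\quad(1,\varepsilon).
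$$
Solving the ordinary differential equations shows that, as $\varepsilon\to0$,
$$
\hat S_1(z)\to\frac{4bz}{1+z},\qquad\hat S_2(z)\to1+z,
$$
locally uniformly in $\operatorname{Re}z\ge0$. The two layers next to $\Gamma$ give $\hat S_1(\sigma)\le4b+\sqrt{4b\varepsilon\sigma}$ and $\hat S_2(\sigma)\ge\sigma/(1+\sqrt{\varepsilon\sigma})$. Their quotient is therefore at most $C(\sigma^{-1}+\varepsilon)$, which controls large $\sigma$. Consequently
$$
b_1\to\max_{\sigma\ge0}\frac{4b\sigma}{(1+\sigma)^2}=b,\qquad\text{whereas}\qquad\frac{\hat S_1(\mathrm i)}{\hat S_2(\mathrm i)}\to2b .
$$
If $s>2/(1+2b)$ and $\varepsilon$ is small, the DN multiplier has modulus greater than one near $\xi=1$. The method then diverges on $(0,\infty)$.

We turn to Assumption 4. By a *frozen equation* we mean the linear equation with coefficients $A(\cdot,t')$ and $\kappa=\rho$, for a fixed $t'\in[0,T]$. By (3.1), the constants $b_1$ of these equations have a common bound $b$.

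**Theorem 3.** *Let Assumptions 1, 2 and 4 hold with $T<\infty$. Let $s,q$ be as in case 1 of Theorem 1, and let $q<L<1$. There is an $\varepsilon_*>0$, independent of $T$ and of the lower-order terms, such that for $\varepsilon_0\le\varepsilon_*$ the DN method satisfies*
$$
|\eta^n-\eta^*|_T\le CL^n|\eta^0-\eta^*|_T\qquad\text{for all }\eta^0\in Z_0 .
$$

*Proof.* By Theorem 2, there is an integer $m$ such that $\|E^m\|\le L^m/4$ on $Z$ for all frozen equations.

Consider an interval $(t_0,t_1)$ on which $A$ differs by at most $\omega$ from a frozen coefficient. Let $\eta,\eta'$ agree before $t_0$, and let $w_i$ be the differences of the corresponding solutions of (4.1). They vanish before $t_0$. They solve the frozen problem (4.1) with boundary value $\eta-\eta'$ and a functional
$$
\langle r,v\rangle=\sum_i\iint g_i\cdot\nabla v+h_iv\,dx\,dt,
$$
where, before $t_1$,
$$
|g_i|\le(\varepsilon_0+\omega)|\nabla w_i|+C|w_i|,\qquad|h_i|\le C(|\nabla w_i|+|w_i|).
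$$
By causality we may replace $g_i,h_i$ by zero after $t_1$. The embedding $H^{1/2}(\mathbb R,L^2)\subset L^4(\mathbb R,L^2)$ then gives
$$
\|r\|_{W^*}\le\varepsilon\sum_i|w_i|_{t_1},\qquad\varepsilon=\varepsilon_0+\omega+C(t_1-t_0)^{1/4}.
$$
Lemma 2 for the frozen equation provides a constant $C_0$, independent of the lower-order terms, such that
$$
\sum_i|w_i|_{t_1}\le C_0\bigl(|\eta-\eta'|_{t_1}+\|r\|_{W^*}\bigr),\qquad|K\eta-K\eta'-E(\eta-\eta')|_{t_1}\le C_0\|r\|_{W^*}.
$$
If $C_0\varepsilon\le\frac12$, the last quantity is at most $2C_0^2\varepsilon|\eta-\eta'|_{t_1}$. Since $K\eta$ and $K\eta'$ again agree before $t_0$, we can iterate this estimate $m$ times. Hence there is an $\varepsilon_*$, determined by $C_0,m,L$, such that $\varepsilon\le2\varepsilon_*$ implies
$$
|K^m\eta-K^m\eta'|_{t_1}\le\tfrac12L^m|\eta-\eta'|_{t_1}.\tag{6.1}
$$

Choose $0=t_0<\dots<t_J=T$ so that (6.1) holds on every subinterval. Given $\eta\in Z_0$, choose $\nu$ such that $\eta-\nu=\eta^*$ before $t_{j-1}$ and $\|\nu\|_Z=|\eta-\eta^*|_{t_{j-1}}$. Apply (6.1) to $\eta-\nu$ and $\eta^*$, and use the Lipschitz continuity of $K^m$. This gives
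$$
|K^m\eta-\eta^*|_{t_j}\le\tfrac12L^m|\eta-\eta^*|_{t_j}+C|\eta-\eta^*|_{t_{j-1}},\qquad j=1,\dots,J.
$$
The last term vanishes for $j=1$. The triangular matrix of this recursion has spectral radius $L^m/2$, which proves the theorem. ∎

## 7 Superlinear convergence

We call a method *superlinearly convergent on $(0,T)$* if $\|E^n\|_T^{1/n}\to0$. Define
$$
\delta(\sigma)=\sup_{0\ne\eta\in\Lambda}\left|\frac{\langle\hat S_1(\sigma)\eta,\eta\rangle}{\langle\hat S_2(\sigma)\eta,\eta\rangle}-\frac{1-s}s\right|.
$$

**Theorem 4.** *Let Assumptions 1–3 hold and let $0<T<\infty$. The DN method converges superlinearly on $(0,T)$ if and only if $\delta(\sigma)\to0$ as $\sigma\to\infty$.*

*Proof.* Write $\|\cdot\|_{(r)}$ for the norm induced by $\hat S_2(r)$ and for the corresponding operator norm. The operator $\hat E(\sigma)$ is self-adjoint with respect to $\|\cdot\|_{(\sigma)}$. Its norm and spectral radius both equal $s\delta(\sigma)$.

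Suppose that $\delta(\sigma)\to0$. Let $r_j\to\infty$, and let $\eta_j,\nu_j$ be unit vectors for $\|\cdot\|_{(r_j)}$. The functions
$$
g_j(\zeta)=\langle\hat S_2(r_j)\hat E(r_j\zeta)\eta_j,\nu_j\rangle
$$
are holomorphic on $\mathbb C\setminus(-\infty,0]$. They are locally uniformly bounded, by (5.2) and the inequality $\|\cdot\|_{(\lambda r)}^2\le\max\{1,\lambda\}\|\cdot\|_{(r)}^2$ for vectors. They tend to zero on $(0,\infty)$, and hence locally uniformly by Vitali's theorem. As the sequences were arbitrary, $\|\hat E(z)\|_{(|z|)}\to0$ when $|z|\to\infty$ in $\operatorname{Re}z\ge0$.

Multiplication by $e^{-\gamma t}$ turns $E$ on $Z_0$ into the multiplier $\hat E(\gamma+\mathrm i\xi)$. Bounded Lipschitz functions of $t$ act boundedly on $Z$, so
$$
\|E^n\|_T\le C_{\gamma,T}\sup_{\operatorname{Re}z=\gamma}\|\hat E(z)\|_{(|z|)}^n .
$$
Take $n$th roots, let $n\to\infty$, and then let $\gamma\to\infty$.

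Conversely, let $\sigma>0$ and $\nu\in\Lambda$, and let $\eta\in Z$ equal $e^{\sigma t}\nu$ before $T$. By Lemma 2, $E^n\eta=e^{\sigma t}\hat E(\sigma)^n\nu$ before $T$. The map $\nu\mapsto|\eta|_T$ is an equivalent norm on $\Lambda$, and translation invariance gives $|\eta|_0=e^{-\sigma T}|\eta|_T$. Split $\eta$ into an element of $Z$ with norm $|\eta|_0$ and an element of $Z_0$. With $\|E^n\|$ denoting the norm on $Z$, we get
$$
|E^n\eta|_T\le\bigl(e^{-\sigma T}\|E^n\|+2\|E^n\|_T\bigr)|\eta|_T .
$$
The bracket therefore bounds the spectral radius $(s\delta(\sigma))^n$ of $\hat E(\sigma)^n$. Thus $\limsup_{\sigma\to\infty}s\delta(\sigma)\le(2\|E^n\|_T)^{1/n}$ for every $n$. ∎

The reflection and corner calculations below are familiar from sign-changing elliptic problems; see [6].

**Corollary 1.** *Let Assumptions 1–3 hold, and let $\Gamma\subset\Omega$ be a compact $C^1$ hypersurface without boundary. Suppose that $A=k_iI$ and $\rho=k_i$ in $\Omega_i$, with constants $k_i>0$. Then the DN method with $s=k_2/(k_1+k_2)$ converges superlinearly on every finite interval. If $k_1=k_2$, so does the NN method with $s=1$.*

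*Proof.* Fix $\varepsilon>0$. Cover $\Gamma$ by finitely many sets $U_j\subset\Omega$ of the form $\{|x'|<c_j,\ |x_d-g_j(x')|<c_j\}$ in suitable Cartesian coordinates. Here $\Gamma\cap U_j$ is the graph of $g_j$, and $|\nabla g_j|\le\varepsilon$. The reflection $\Psi_j(x)=(x',2g_j(x')-x_d)$ preserves measure, exchanges the two sides of $\Gamma$, and satisfies $|D\Psi_j|\le1+2\varepsilon$.

Choose $\chi_j\in C_0^\infty(U_j)$ with $\sum\chi_j^2\le1$ and equality on $\Gamma$. For $v\in V_2$, the function $w=\sum_j\chi_j\cdot((\chi_jv)\circ\Psi_j)\in V_1$ has the same trace as $v$. The Cauchy–Schwarz inequality gives
$$
\|w\|_{\Omega_1}\le\|v\|_{\Omega_2},\qquad\|\nabla w\|_{\Omega_1}\le(1+2\varepsilon)\|\nabla v\|_{\Omega_2}+C_\varepsilon\|v\|_{\Omega_2}.
$$
Hence $k_2\hat S_1(\sigma)\le(1+C\varepsilon)k_1\hat S_2(\sigma)$ for large $\sigma$. The same holds with the indices exchanged, so $\delta(\sigma)\to0$. For the last statement, (4.2) gives $E_{NN}=-B^{-1}E_{DN}^2$ with the stated parameters. ∎

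**Example 2.** Consider the heat equation for $d=2$. Suppose that near $0\in\Gamma$ the subdomains are sectors with angles $\vartheta_1\ne\vartheta_2$. On both edges put $\eta=g(\log(|x|/\varepsilon))$, where $g\in C_0^\infty(\mathbb R)$. In logarithmic polar coordinates the sectors become strips. For fixed $\sigma$, as $\varepsilon\to0$, the form $\langle\hat S_i(\sigma)\eta,\eta\rangle$ tends to the harmonic energy in the strip,
$$
c\int_{\mathbb R}|\xi|\tanh(\vartheta_i|\xi|/2)\,|\mathcal Fg(\xi)|^2\,d\xi .
$$
The quotient of these two limits is independent of $\sigma$ but varies with $g$. Thus $\inf_\sigma\delta(\sigma)>0$ for every $s$, and no relaxation parameter makes the DN method superlinearly convergent.

## 8 Divergence for time-dependent and quasilinear equations

In this section $\Omega_1=(-1,0)$, $\Omega_2=(0,1)$, $\rho=1$ and $\beta=0$. We construct a coefficient for which $B$ has an approximate eigenvalue $-\lambda$ with $\operatorname{Re}\lambda\ge3$. This amounts to finding a growing solution of a diffusion equation whose capacity and conductivity are both multiplied by $\lambda$ for $x>0$. The construction was suggested by switched resistor–capacitor networks, which can imitate resonant circuits [11].

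Let $\omega=e^{\mathrm i\varphi}$ with $0<\varphi<\pi/2$, and let $\lambda=l\omega$ with $l>0$. Put $\varrho=1$ for $x<0$ and $\varrho=\lambda$ for $x>0$. Divide $J=(-l,10)$ into the cells $J_1=(-l,0)$, $J_2=(0,1)$ and $J_3=(1,10)$. With all means weighted by $\varrho$, define three projections on $L^2(J)$:

- $\Pi_1$ replaces a function by zero on $J_1$, and by its means on $J_2$ and on $J_3$.
- $\Pi_2$ replaces it by its means on $J_1\cup J_2$ and on $J_3$.
- $\Pi_3$ replaces it by its means on $J_1$ and on $J_2\cup J_3$.

**Lemma 4.** *If $\varphi$ is close enough to $\pi/2$, then for every $l$ the operator $\Pi=\Pi_1(\Pi_3\Pi_2)^5$ has an eigenvalue $\zeta$ with $|\zeta|>1$.*

*Proof.* The cell masses are proportional to $(1,\omega,9\omega)$. The operator $\Pi_3\Pi_2$ preserves the set of functions with cell values $(x,y,y)$. It conserves $x+10\omega y$ and multiplies $y-x$ by $0.9/(1+\omega)$. Hence $(0,1,1)$ is an eigenvector of $\Pi$, with eigenvalue
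$$
\zeta=\frac{10\omega+D}{1+10\omega},\qquad D=\Bigl(\frac{0.9}{1+\omega}\Bigr)^5 .
$$
At $\omega=\mathrm i$ we have $D=0.9^5(-1+\mathrm i)/8$, so $|10\mathrm i+D|^2>10.07^2>101=|1+10\mathrm i|^2$. The claim follows by continuity. ∎

Fix such a $\varphi$, and then fix $l$ so that $\operatorname{Re}\lambda\ge3$. For small $\varepsilon>0$ introduce the *gates*
$$
G_1=(-l,-l+\varepsilon^2),\quad G_2=(0,\varepsilon^2),\quad G_3=(1,1+\varepsilon^2),\quad G_4=(10-\varepsilon^2,10).
$$
For $j=1,2,3$, let $A_j=\varepsilon^3$ on the three *insulating* gates $G_i$, $i\ne j$, and let $A_j=1/\varepsilon$ elsewhere. For $R\ge l+10$, define $L_j=-\varrho^{-1}\partial_x(\varrho A_j\partial_x)$ on $L^2(-R,R)$ with Dirichlet conditions.

**Lemma 5.** *The operators $-L_j$ generate analytic semigroups. There are $\varepsilon>0$ and $\zeta_0>1$ such that, for every $R\ge l+10$, the operator $M=e^{-L_1}(e^{-L_3}e^{-L_2})^5$ has an eigenvalue of modulus at least $\zeta_0$.*

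*Proof.* Fix $\vartheta\in(\pi/2,\pi-\varphi)$. If $|\arg z|\le\vartheta$, the numbers $1,\lambda,z,z\lambda$ lie in a sector of opening $\vartheta+\varphi<\pi$. Therefore
$$
|z|\|v\|^2+\int A_j|v'|^2\le C\Bigl|\int\varrho\bigl(z|v|^2+A_j|v'|^2\bigr)\Bigr|,\qquad v\in H_0^1(-R,R).\tag{8.1}
$$
It follows that $\|(z+L_j)^{-1}\|\le C/|z|$ uniformly in $\varepsilon$ and $R$. This proves the first claim.

Let $O=(-R,R)\setminus\overline J$. Let $N=-\varepsilon^{-1}\partial_x^2$ on $L^2(O)$, with Dirichlet conditions at $\pm R$ and Neumann conditions on $\partial J$. We claim that, for each fixed $z\neq0$ in the sector,
$$
\bigl\|(z+L_j)^{-1}-\bigl(z^{-1}\Pi_j\oplus(z+N)^{-1}\bigr)\bigr\|\le C_z\varepsilon^{1/4},\tag{8.2}
$$
uniformly in $R$. Let $\|g\|=1$ and $v=(z+L_j)^{-1}g$. By (8.1), $\|v\|^2+\int A_j|v'|^2\le C$.

On $O$ we have $|v|^2\le2\|v\|_O\|v'\|_O\le C\varepsilon^{1/2}$. Call the intervals left in $J$ after removing the insulating gates *chambers*. On each chamber, $v$ has oscillation at most $C\varepsilon^{1/2}$ and is therefore bounded. On an insulating gate $|v|\le C\varepsilon^{-1/2}$, so its $L^2$-norm there is at most $C\varepsilon^{1/2}$.

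The flux $F=\varrho A_jv'$ has derivative $F'=\varrho(zv-g)$, which is bounded in $L^2$. On an insulating gate, $\int|F|^2\le C\varepsilon^3$ and the oscillation of $F$ is at most $C\varepsilon$. Thus $|F|\le C\varepsilon^{1/2}$ there. Since $G_4$ is always insulating, $F$ is bounded on $\overline J$.

Integrate $F'$ over a chamber lying between two insulating gates. This gives $\int\varrho(zv-g)=O(\varepsilon^{1/2})$, and hence $v=z^{-1}\Pi_jg+O(\varepsilon^{1/2})$ on that chamber. The only other chamber is $J_1$ when $j=1$. It adjoins $O$, so $|v|\le C\varepsilon^{1/4}$ there. This proves the part of (8.2) concerning $J$.

On $O$, the function $w=v-(z+N)^{-1}(g|_O)$ solves $zw=w''/\varepsilon$ and vanishes at $\pm R$. The flux bound gives $|w'|/\varepsilon\le C$ on $\partial J$. Testing with $w$ yields
$$
Q:=\|w\|_O^2+\varepsilon^{-1}\|w'\|_O^2\le C\max_{\partial J}|w|\le C\bigl(\|w\|_O\|w'\|_O\bigr)^{1/2}\le C\varepsilon^{1/4}Q^{1/2}.
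$$
This completes the proof of (8.2).

Dominated convergence in the contour integrals for the semigroups now gives
$$
\|M-(\Pi\oplus e^{-11N})\|\to0\qquad\text{as }\varepsilon\to0,
$$
uniformly in $R$. Choose a closed disc around $\zeta$ that lies outside the closed unit disc and has no eigenvalue of the finite-rank operator $\Pi$ on its boundary. Since $e^{-11N}$ is a contraction, the resolvents of $\Pi\oplus e^{-11N}$ are uniformly bounded on this circle. For small $\varepsilon$, the corresponding Riesz projection of $M$ is therefore nonzero for all $R$. As $M$ is compact, it has an eigenvalue in the disc. ∎

Fix this $\varepsilon$, and put $A_-=\varepsilon^3$ and $A_+=1/\varepsilon$. Let $\tilde A(x,t)$ have period 11 in time. In each period it runs through $A_2,A_3$ five times and then through $A_1$, each for unit time. Define $A^R(x,t)=\tilde A(Rx,R^2t)$ on $\Omega\times\mathbb R$.

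**Lemma 6.** *For $\alpha=A^Rp$ there is a complex-valued $\eta\in Z$ such that*
$$
|\eta|_0=1,\qquad B\eta=-\lambda\eta\ \text{ before time }0,\qquad|\eta|_{-11m/R^2}\le\zeta_0^{-m}\quad(m\in\mathbb N).
$$

*Proof.* After rescaling, the eigenvector in Lemma 5 generates a nonzero solution of
$$
\varrho\,\partial_tU=\partial_x(\varrho A^R\partial_xU),\qquad U(\cdot,t+11/R^2)=\zeta_RU(\cdot,t),\qquad|\zeta_R|\ge\zeta_0 .
$$

We first check its regularity. At each switching time, $U$ belongs to $H_0^1$. For $g\in H_0^1$, (8.1) shows that $v=z(z+L_j)^{-1}g-g$ satisfies $|z|\|v\|^2+\|v'\|^2\le C\|g'\|^2$. The contour integral then shows that $e^{-tL_j}g$ is bounded in $H_0^1$, and that its time derivative is $O(t^{-1/2})$ in $L^2$. Locally in time, $U$ thus belongs to $L^2(H_0^1)$ and to $W^{1,3/2}(L^2)\subset H^{1/2}(L^2)$. It decays geometrically as $t\to-\infty$. After a smooth cutoff at positive times, $U$ belongs to $W$.

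Let $\eta$ be its trace. The pair $(U|_{\Omega_1},\lambda U|_{\Omega_2})$ satisfies (4.1) with $r=0$ before time 0. Lemma 2 gives $-B\eta=\lambda\eta$ there. It also gives $|\eta|_0\ne0$, since otherwise $U$ would vanish for $t<0$. Normalize $\eta$. The last estimate follows from the relation between successive periods and the translation invariance of $\|\cdot\|_Z$. ∎

**Theorem 5.** *Let $0<T<\infty$.*

1. *There is a measurable $A:\Omega\times\mathbb R\to\{A_-,A_+\}$ such that, for $\partial_tu-\partial_x(A\partial_xu)=f$, both the DN and the NN method satisfy*
$$
\|E^n\|_T\ge(1+s/4)^n\qquad\text{for all }s>0,\ n\ge1.
$$
*For each $s$, the errors on $(0,T)$ are unbounded for a dense $G_\delta$ set of initial guesses.*
2. *Let $\alpha(p)=A_-p$ for $p<0$ and $\alpha(p)=A_+p$ for $p\ge0$. There is a bounded $f$ such that $\partial_tu-\partial_x\alpha(\partial_xu)=f$ has a $C^\infty$ solution and the DN method satisfies*
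$$
\limsup_{\eta^0\to\eta^*}\frac{|\eta^n-\eta^*|_T}{|\eta^0-\eta^*|_T}\ge(1+s/4)^n\qquad\text{for all }s>0,\ n\ge1.
$$

*Proof.* Put $t_k=2^{1-k}T$ for $k\ge1$. Let $A(x,t)=A^{R_k}(x,t-t_k)$ for $t_{k+1}<t<t_k$, and let $A=A_+$ at all other times. Let $\eta_k$ be the function of Lemma 6 for $R=R_k$, translated by $t_k$. We choose $R_k$ so large that $|\eta_k|_{t_{k+1}}\le1/k$.

Subtracting from $\eta_k$ an element of norm at most $1/k$, we obtain $\nu_k\in Z_{t_{k+1}}$ with $|\nu_k|_{t_k}\to1$. The solutions of (4.1) with data $(\nu_k,0)$ vanish before $t_{k+1}$. Before $t_k$, they are therefore the same for $A$ as for the translated periodic coefficient. The operators $B$ are uniformly bounded over all coefficients with values in $[A_-,A_+]$, so
$$
|(B+\lambda)\nu_k|_{t_k}\le C/k .
$$
By (4.2), $E^n=g(B)^n$ for a Laurent polynomial $g$. The operator $g(B)^n-g(-\lambda)^n$ is the product of a bounded causal operator and $B+\lambda$. We have $\|E^n\|_T\ge\|E^n\|_{t_k}$, and complexification does not change these Hilbert space norms. Letting $k\to\infty$ gives $\|E^n\|_T\ge|g(-\lambda)|^n$.

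For the two methods, $g(-\lambda)$ equals $1+s(\lambda-1)$ and $1+\frac s4(\lambda+\lambda^{-1}-2)$. Both have real part at least $1+s/4$. The Banach–Steinhaus theorem completes the first part.

For the second part, write $(0,T)$, up to a null set, as a countable union of disjoint open intervals $I_m$ on which $A$ is independent of time. Let $\psi_m\in C^\infty(\mathbb R)$ be positive on $I_m$ and zero elsewhere. Choose $g_m\in C^\infty(\overline\Omega)$ with $g_m(\pm1)=0$, such that $g_m'<0$ almost everywhere on $\{A=A_-\}$ and $g_m'>0$ almost everywhere on $\{A=A_+\}$. This is possible because both sets are nonempty finite unions of intervals.

If the numbers $c_m>0$ decrease fast enough, then $u=\sum c_m\psi_m(t)g_m(x)$ is smooth. The function $f=\partial_tu-\partial_x\alpha(\partial_xu)$ is bounded and supported in $0\le t\le T$. Moreover, $\partial_xu\ne0$ and $\alpha'(\partial_xu)=A$ almost everywhere in $\Omega\times(0,T)$.

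Let $\nu\in Z_0$ be real, and let $(w_1,w_2)$ solve the linear problem (4.1) with coefficient $A$ and data $(\nu,0)$. The functions $u+\delta w_i$ solve the nonlinear problem with boundary value $\eta^*+\delta\nu$, up to the flux residuals
$$
\alpha(\partial_xu+\delta\partial_xw_i)-\alpha(\partial_xu)-\delta A\partial_xw_i .
$$
By dominated convergence, these are $o(\delta)$ in $L^2(\Omega_i\times(-\infty,T))$. Lemma 2 gives $|K(\eta^*+\delta\nu)-\eta^*-\delta E\nu|_T=o(\delta)$. Since $K$ is Lipschitz continuous, induction yields
$$
|K^n(\eta^*+\delta\nu)-\eta^*-\delta E^n\nu|_T=o(\delta).
$$
The claim now follows from the first part. ∎

**Remark 2.** The equation in part 2 is autonomous, comes from a uniformly convex energy, and satisfies the hypotheses of [9] with $d=1$. Thus the estimate $\|\eta^n-\eta^*\|_Z\le CL^n\|\eta^0-\eta^*\|_Z$, proved there for the modified methods, fails for the classical method for every $s>0$, even with $L=1$. Part 2 is an instability statement. We do not claim that an individual nonlinear orbit diverges.

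## 9 Extension to finite element methods

We use piecewise linear elements on a quasi-uniform mesh of size $h$ that resolves the subdomains, and the implicit Euler method with step $\Delta t$.

We first consider many subdomains. Let $d\in\{2,3\}$, and let Assumption 3 hold with $\kappa=0$. Let the subdomains $\Omega_j$ be the elements of a conforming, shape-regular and quasi-uniform coarse mesh of size $H$. Let $X\subset H_0^1(\Omega)$ be the finite element space, and let $\Lambda$ be its trace space on the union of the interfaces.

Let $\tilde X$ consist of the functions that are finite element functions on each $\Omega_j$ and vanish on $\partial\Omega$. In the *two-level* method we also require the usual BDDC constraints: continuity at the subdomain vertices and, for $d=3$, continuity of the edge averages. In the *one-level* method there are no constraints. Let $\tau:\tilde X\to\Lambda$ be nodal averaging.

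We use the following standard elliptic estimate; see [7, 15] and [18, Chapters 4 and 6]. With $e_{0,j}$ denoting the energy $e_0$ on $\Omega_j$,
$$
\sum_je_{0,j}(\tau w)\le C\Bigl(1+\log\frac Hh\Bigr)^2\sum_j\bigl(\|\nabla w\|_{\Omega_j}^2+H^{-2}\|w\|_{\Omega_j}^2\bigr),\qquad w\in\tilde X.\tag{9.1}
$$
In the two-level case, the terms with $H^{-2}$ can be omitted.

Given a sequence $\eta^n=(\eta_k^n)_{k\ge1}$ in $\Lambda$, the NN method solves the discrete Dirichlet problems on all subdomains. This gives a sequence $u^n$ in $X$ and interface residuals $g_k\in\Lambda^*$. It then solves the discrete parabolic equation in $\tilde X$, with zero initial value and right-hand sides $\tau^*g_k$. Calling the solution $w$, it sets $\eta^{n+1}=\eta^n+s\tau w$.

For $0\le\gamma\le1/(2\Delta t)$, define
$$
|||v|||_\gamma^2=\frac{\Delta t}{2\pi}\int_0^{2\pi}\|\nabla\tilde v(\zeta)\|_\Omega^2+|z|\,\|\tilde v(\zeta)\|_\Omega^2\,d\theta,
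$$
where $\tilde v(\zeta)=\sum_kv_k\zeta^k$, $\zeta=(1-\gamma\Delta t)e^{\mathrm i\theta}$ and $z=(1-\zeta)/\Delta t$. This is a discrete $W$-norm. By Parseval's identity, it controls the discrete $L^2(0,1/\gamma;H_0^1(\Omega))$-norm.

**Theorem 6.** *With a sufficiently large constant $C$, put*
$$
b=C\Bigl(1+\log\frac Hh\Bigr)^2\times\begin{cases}1&\text{for the two-level method and }\gamma\ge0,\\1+(\gamma H^2)^{-1}&\text{for the one-level method and }\gamma>0.\end{cases}
$$
*Let $u_h$ be the discrete solution. The NN method with $s=1/(2b)$ satisfies*
$$
|||u^n-u_h|||_\gamma\le C\sqrt b\,(n+1)\Bigl(1-\frac1{4b}\Bigr)^{n/2}|||u^0-u_h|||_\gamma .
$$
*The constants are independent of $h,H,\Delta t,\gamma$ and the number of subdomains.*

*Proof.* Let $S$ and $P$ be the families generated by $X$ and $\tilde X$, with $\hat a$ replaced by $\hat a+\gamma\hat m$. Since $X\subset\tilde X$, we have $P(\sigma)\le S(\sigma)$.

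The $L^2$-norms on the subdomain boundaries are equivalent to scaled Euclidean norms of the nodal values. Hence
$$
\sum_j\|\tau w\|_{\partial\Omega_j}^2\le C\sum_j\bigl\|w|_{\Omega_j}\bigr\|_{\partial\Omega_j}^2 .
$$
Combine this with (9.1) and Lemma 1 at the parameter $\sigma+\gamma$. The result is $S(\sigma)\le bP(\sigma)$ for all $\sigma\ge0$.

Each iteration multiplies the generating function of the interface error by $I-sP(z-\gamma)^{-1}S(z-\gamma)$, and $\operatorname{Re}z\ge\gamma$ for $|\zeta|\le1-\gamma\Delta t$. Case 2 of Theorem 1 applies with $q^2=1-1/(4b)$. Passing from the $P$-norm to the $S$-norm costs a factor $\sqrt b$. The generating function of $u^n-u_h$ is the $(z-\gamma)$-extension of that of the interface error. Now use (5.2) and $\gamma+|z-\gamma|\simeq|z|$, and integrate over $\theta$. ∎

Taking $\gamma=0$ shows that the two-level method is scalable on the whole half-line. Taking $\gamma=1/T$ shows that no coarse space is needed on windows of length $T\le CH^2$.

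We return to two subdomains. By the finite element extension theorem [18, Chapter 4], the discrete energy $e_0$ is equivalent to the continuous one. Lemma 1 then shows that the discrete constants $b_1,b_2$ are bounded independently of $h$. The preceding proof therefore gives the discrete version of Theorem 2, uniformly in $h$ and $\Delta t$.

Finally, time discretization removes the smallness condition of Theorem 3 for gradient flows. The stationary DN step is then a generalized conditional gradient step, and we use the descent argument known for that method [1].

**Theorem 7.** *Let Assumptions 1 and 2 hold, and suppose that $\alpha=\partial_p\Phi$ and $\beta=\partial_y\Phi$ for a function $\Phi(x,y,p)$. Consider the DN method with $N$ implicit Euler steps, with or without spatial discretization. There is an $s_0\in(0,1)$, independent of $h,\Delta t,N$, such that for $0<s\le s_0$ and every initial guess*
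$$
\max_{k\le N}\|\eta_k^n-\eta_k^*\|_\Lambda\le C(n+1)^{N-1}(1-s)^{n/2}\max_{k\le N}\|\eta_k^0-\eta_k^*\|_\Lambda .
$$
*Here $\eta^*$ is the trace of the discrete solution. The constant $C$ may depend on $N$ and $\Delta t$, but not on $h$ or the initial guess.*

*Proof.* Normalize $\Phi(x,0,0)=0$. Fix a time level $k$, and first suppose that the values $u_{k-1}$ at the previous level are exact. Define
$$
\mathcal J_i(\eta)=\min_{T_iv=\eta}\int_{\Omega_i}\Phi(x,v,\nabla v)+\frac{\rho}{2\Delta t}|v-u_{k-1}|^2-f_kv\,dx .
$$
The integral is strongly convex with a Lipschitz derivative in the norm $(\|v\|_{H^1(\Omega_i)}^2+\|v\|_{\Omega_i}^2/\Delta t)^{1/2}$, with uniform constants. The function $\mathcal J_i$ inherits both properties in the corresponding quotient norm. By Lemma 1 and the extension theorem, the two quotient norms are uniformly equivalent. In a common norm, each $\mathcal J_i$ is thus $c_1$-strongly convex with a $C_1$-Lipschitz derivative, where $c_1,C_1$ are independent of $h$ and $\Delta t$. Put $s_0=c_1/(c_1+C_1)$.

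The DN step is $\eta^+=\eta+s(\nu-\eta)$, where $\nu$ minimizes $\mathcal J_2+\langle\mathcal J_1'\eta,\cdot\rangle$. The function $\mathcal J=\mathcal J_1+\mathcal J_2$ is minimized by $\eta_k^*$. For $s\le s_0$,
$$
\begin{aligned}
\mathcal J(\eta^+)-\mathcal J(\eta)
&\le s\bigl(\langle\mathcal J_1'\eta,\nu-\eta\rangle+\mathcal J_2(\nu)-\mathcal J_2(\eta)\bigr)+\tfrac s2\bigl(C_1s-c_1(1-s)\bigr)\|\nu-\eta\|^2\\
&\le s\bigl(\langle\mathcal J_1'\eta,\eta_k^*-\eta\rangle+\mathcal J_2(\eta_k^*)-\mathcal J_2(\eta)\bigr)\\
&\le-s\bigl(\mathcal J(\eta)-\mathcal J(\eta_k^*)\bigr).
\end{aligned}
$$
Hence $d_k(\eta)=(\mathcal J(\eta)-\mathcal J(\eta_k^*))^{1/2}$ contracts by the factor $\sqrt{1-s}$. This function is equivalent to $\|\eta-\eta_k^*\|$. It is globally Lipschitz continuous, since $\|\mathcal J'\eta\|^2\le4C_1d_k(\eta)^2$.

In the actual iteration, the subdomain problems at level $k$ use the current subdomain solutions at level $k-1$ instead of $u_{k-1}$. All the solution maps are Lipschitz continuous. By induction over the levels, this changes $\eta^+$ by at most $C\sum_{j<k}d_j(\eta_j^n)$. Therefore
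$$
d_k(\eta_k^{n+1})\le\sqrt{1-s}\,d_k(\eta_k^n)+C\sum_{j<k}d_j(\eta_j^n).
$$
The strictly lower triangular part of this recursion has vanishing $N$th power, which proves the estimate. ∎

Without the mass term, the same proof gives global, mesh-independent linear convergence of the classical DN method for the corresponding quasilinear elliptic equations. Theorem 5 shows that no estimate of the form $CL^n|\eta^0-\eta^*|_T$ with $L\le1$ holds for this whole class in continuous time.
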